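\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Microscopic derivation of traffic flow models on road networks,\\ and its breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a follow-the-leader model with random drivers and random itineraries on an arbitrary finite road network. The junctions have any number of entries and exits. They are bottlenecks which the vehicles cross one at a time, the entries taking turns. Every scaling limit solves the LWR equation with an explicit junction condition, a priority rule with a flux limiter. Under an explicit condition on the turning probabilities, the limit is unique and deterministic, and the error is of order $\sqrt\ep$. Without this condition the law of large numbers can fail. A forbidden turn can produce, from Riemann data, a macroscopic throughput with an arcsine distribution. At an all-way stop with three entries, the limit is random for some smooth data when one entry supplies more than two thirds of the traffic of an exit. The value $2/3$ is sharp.
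\end{abstract}

\paragraph{AMS Classification:} 35F21, 35R02, 60F17, 90B20.

\paragraph{Keywords:} traffic flow on networks, micro-macro limit, Skorokhod problem, spontaneous stochasticity.

\tableofcontents

\section*{Introduction}

This paper is about the passage from vehicles to densities on a road network. On a single road, follow-the-leader models converge to the Lighthill--Whitham--Richards (LWR) equation \cite{DR,CF21}. At a junction this equation needs a coupling condition. Many have been proposed, and one would like the behavior of the drivers to select one.

This has been achieved for a few geometries. For a local perturbation or a change of flux on one road, see \cite{FSZ,ACC}. Bifurcations with a single entry were treated by Forcadel and Salazar \cite{FS} for periodic route choices, and by Cardaliaguet and Forcadel \cite{CF} for random drivers and routes. The latter paper is our starting point. Its limit is a flux-limited Hamilton--Jacobi equation in the sense of \cite{IM}, and its proof rests on a comparison principle which is lost when two entries compete. For two entries and one exit, Cardaliaguet \cite{C}, building on \cite{CFM}, obtained a limit for identical drivers and a traffic light whose period tends to infinity with the scaling. Microscopic models on general networks are introduced in \cite{CHM,CS}, and \cite{CS} relates its model to a multi-path system of conservation laws. To our knowledge, convergence of a follow-the-leader model to a well-posed junction problem has not been proved for a junction with several entries and several exits, nor for a merge whose rule is independent of the scaling.

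We prove such a result on arbitrary networks, for a class of rules which contains the all-way stop, the zipper merge and metering signals. We also show that, for some ordinary junctions, no deterministic macroscopic model can describe the limit for all initial data.

\paragraph*{The microscopic model in brief.} On the roads, vehicles of random types follow their leaders, as in \cite{CF}. A vehicle on road $i$ continues on road $j$ with probability $P_{ij}$. A junction works in rounds, and its entry $i$ has $w_i$ turns in each round. During a turn one vehicle crosses, in a mean time $\tau_i$, and it blocks the junction until there is room on its exit. A turn which finds no vehicle is lost and takes a time $\sigma\geq0$. None of these parameters depends on the scaling.

\paragraph*{The convergence result and the continuous model.} Every scaling limit solves the LWR equation with a homogenized flux on each road (Theorem \ref{thm.limit}). At a junction, let $\mathsf d_i$ be the demands of the entries and $\mathsf s_j$ the supplies of the exits. The incoming fluxes $q_i$ satisfy, for some $\lambda\geq0$,
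\begin{equation}\label{RS}
q_i=\min\{\mathsf d_i,w_i\lambda\},\qquad \sum_iP_{ij}q_i\leq \mathsf s_j,\qquad \sum_i\bigl((\tau_i-\sigma)q_i+\sigma w_i\lambda\bigr)\leq1,
\end{equation}
and one of the inequalities is an equality unless $q_i=\mathsf d_i$ for all $i$. The last inequality is a flux limiter. Without it, and for positive $P_{ij}$, \eqref{RS} is the priority Riemann solver of Delle Monache, Goatin and Piccoli \cite{DGP}, which Bressan and Nordli \cite{BN} obtained from a macroscopic buffer model. With one entry, \eqref{RS} has the form of the junction condition of \cite{CF}.

Under an explicit condition (S), the limit problem is well posed on the whole network, and the microscopic model converges to it at rate $\sqrt\ep$ (Theorem \ref{thm.main}). When (S) fails, the fluctuations of the route choices can reach the macroscopic scale (Theorems \ref{thm.arcsine} and \ref{thm.unstable}). For several families of junctions these statements are complementary, up to borderline cases.

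There are two restrictions. First, we assume that the crossing times exceed the time headway at which vehicles drive freely on the adjacent roads. This is what makes the flux limiter explicit. The bifurcation of \cite{CF}, whose limiter is not explicit, is not a special case of our model. Second, we do not claim that (S) is sharp for every junction.

\paragraph*{Method of proof.} After a merge, the order of the vehicles depends on the whole past, and their types need not be independent. Our estimates are therefore pathwise, and use only empirical frequencies. We first prove a Lax--Hopf formula on each road, up to an error of order $\sqrt\ep$. We then show that a single lost turn forces the macroscopic queue of the entry to be empty, and that a single blocked vehicle forces the exit to be macroscopically full. This turns each junction into a perturbed Skorokhod problem with oblique reflection, for which a polyhedral norm replaces the comparison principle.

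The description of roads by cumulative demands and supplies goes back to Newell \cite{N}; see \cite{J,HPS,BNg} for its use in macroscopic network models. Proving stability by a norm adapted to the reflections is the method of Dupuis and Ishii \cite{DI}, applied to processor sharing in \cite{DRa}. Our unstable example is inspired by the spiralling counterexamples for oblique reflection \cite{BE}. Ill-posed macroscopic junction problems, with variable turning ratios, appear in \cite{BY}. Random fluid limits, produced by a different mechanism, are known for polling systems \cite{RFZ}.

\subsection*{Organization of the paper}

Section \ref{sec.main} contains the model and the results. Section \ref{sec.road} treats a single road. Convergence is proved in Section \ref{sec.homog}, and the random limits are constructed in Section \ref{sec.random}. The appendix derives the form \eqref{RS} of the junction condition. The constants $C$, and those in $O(\cdot)$, are deterministic. They may depend on the data and on the time horizon $T$, but not on $\ep$.

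\section{The main results}\label{sec.main}

\subsection{Statement of the problem}

The network is a finite directed graph, in which loops and multiple edges are allowed. Its edges $e$ are the roads and its vertices are the junctions. Each junction has at least one entry, denoted by $i$, and at least one exit, denoted by $j$. For $\ep\in(0,1)$, the road $e$ is the interval $[0,L_e/\ep]$, with a stop line at its right end. Each vehicle has a type $z$ in a finite set $\mathcal Z$, and an itinerary, which is an infinite path in the graph.

\paragraph*{On the roads.} The vehicles of a road $e$ are labelled $1,2,\dots$: first those present at time $0$, from front to back, then the others in order of entry. A vehicle which comes back receives a new label. While $k-1$ and $k$ are both on the road, the position $U_k$ solves
\begin{equation}\label{FTL}
\frac d{dt}U_k=V_{e,z_k}(U_{k-1}-U_k).
\end{equation}
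The first vehicle on the road drives at its maximal speed to the stop line and waits there.

\paragraph*{At the junctions.} A junction has integer weights $w_i\geq1$, crossing times $\tau(z,i,j)$ and a parameter $\sigma\geq0$. In each round, entry $i$ has $w_i$ turns. Their order is arbitrary: it may change from round to round and depend measurably on all the data. Suppose that a turn of $i$ begins at time $t$.
\begin{itemize}
\item If a vehicle stands at the stop line of $i$, it leaves the road. Let $z$ be its type and $j$ its next road. It appears at the origin of $j$ at the first time $t'\geq t+\tau(z,i,j)$ at which no vehicle of $j$ lies in $[0,h_j)$; the safety distance $h_j$ is defined below. During $[t+\tau(z,i,j),t')$ the vehicle is \emph{blocked by $j$}. The next turn begins at time $t'$.
\item Otherwise the turn is \emph{lost}, and the next one begins at time $t+\sigma$.
\end{itemize}
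If $\sigma=0$ and all the stop lines are empty, the next turn is postponed until a vehicle arrives. The number of turns per unit time is bounded, so the dynamics is defined for all times.

We consider a vehicle to be on the road at the instants when it enters and leaves. Let $\mathcal N_e(x,t)$ be the number of vehicles which left $e$ strictly before $t$, plus the number of those in $(x,L_e/\ep]$ at time $t$. We study the limit of
$$
N^\ep_e(x,t)=\ep\,\mathcal N_e(x/\ep,t/\ep),\qquad x\in[0,L_e],\ t\geq0 .
$$
The scaled density of vehicles is $-\partial_xN^\ep_e$.

\paragraph*{Examples.} A fixed order with $\sigma=0$ is a weighted zipper rule. The case $\tau\equiv\sigma$ is a metering signal with fixed slots, whose clock stops while the junction is blocked. The first-come-first-served rule of an all-way stop corresponds to $w_i=1$ and $\sigma=0$. To see this, cut the sequence of crossings, from its beginning, into maximal runs with no repeated entry; these are the rounds. Suppose that $i$ is absent from a run which is ended by a repetition of $i'$. Then the stop line of $i$ was empty when $i'$ was served in this run, and we place the lost turn of $i$ at that instant.

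\subsection{Assumptions}

\begin{itemize}
\item[$(H_1)$] Each $V_{e,z}$ is continuous. There are $0<\Delta_{e,z}<\Delta'_{e,z}$ such that $V_{e,z}$ vanishes on $[0,\Delta_{e,z}]$, is concave with slope between two positive constants on $[\Delta_{e,z},\Delta'_{e,z}]$, and is constant afterwards.
\end{itemize}
Let $g_{e,z}:[0,\max V_{e,z}]\to[\Delta_{e,z},\Delta'_{e,z}]$ be the inverse map. It is convex, increasing and Lipschitz. We set
$$
\bar v_e=\min_z\max V_{e,z},\qquad h_e=\max_zg_{e,z}(\bar v_e).
$$
\begin{itemize}
\item[$(H_2)$] At each junction, $\sigma$ is at most the smallest crossing time. For each road $e$, the smallest crossing time $\tau^*_e$ at its two ends satisfies $\bar v_e\tau_e^*>h_e$.
\item[$(H_3)$] Each road $e$ carries an i.i.d.\ sequence of marks (type, itinerary), which does not depend on $\ep$. The $k$th mark is given to the $k$th vehicle initially on $e$. These sequences are independent. The type has law $(\pi_z)$, with $\pi_z>0$. The itinerary is independent of the type, and is a Markov chain on the roads, started at $e$, with transition probabilities $P_{ij}$. For each exit $j$, the number $p_j:=\sum_iw_iP_{ij}$ is positive.
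\end{itemize}
The initial positions may depend on $\ep$ and on the marks. We only require that $U_{k-1}-U_k\geq\Delta_{e,z_k}$. This inequality is preserved by the dynamics.

\subsection{The homogenized fluxes and the limit problem}

As in \cite{CF21,CF}, let $\bar g_e=\sum_z\pi_zg_{e,z}$ on $[0,\bar v_e]$, and let $\bar V_e$ be its inverse, extended by $\bar v_e$ to the right. The flux $f_e(\rho)=\rho\bar V_e(1/\rho)$ is concave and Lipschitz on $[0,\bar\rho_e]$, where $\bar\rho_e=1/\bar g_e(0)$. It equals $\bar v_e\rho$ for $\rho\leq1/h_e$. For $x\in\R$ and $t\geq0$ we set
\begin{equation}\label{defL}
\cL_e(x,t)=\max_{0\leq\rho\leq\bar\rho_e}\bigl(tf_e(\rho)-x\rho\bigr)=\max\Bigl\{0,\ \max_{0\leq v\leq\bar v_e}\frac{vt-x}{\bar g_e(v)}\Bigr\}.
\end{equation}
Given $N_e:[0,L_e]\times[0,\infty)\to\R$, we write $F_e=N_e(L_e,\cdot)$ and $G_e=N_e(0,\cdot)$. The cumulative demand and supply are
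$$
D_e(t)=\begin{cases}N_e(L_e-\bar v_et,0)&\text{if }t\leq L_e/\bar v_e,\\ G_e(t-L_e/\bar v_e)&\text{otherwise,}\end{cases}
$$
$$
S_e(t)=\inf\bigl\{N_e(x',t')+\cL_e(-x',t-t')\ :\ t'\leq t,\ \text{and } t'=0\text{ or }x'=L_e\bigr\}.
$$
Let $\Gamma_e=\{t=0\}\cup\{x=0\}\cup\{x=L_e\}$. A Lipschitz function \emph{increases only when} a condition holds if its derivative is nonpositive at almost every time at which the condition fails. An initial datum $N^0=(N^0_e)$ is \emph{admissible} if it is Lipschitz, $N_e^0(L_e)=0$ and $0\leq-\partial_xN_e^0\leq\bar\rho_e$.

\begin{Definition}\label{def.sol}
A solution of the limit problem is a family $N=(N_e)$ of Lipschitz functions, nondecreasing in $t$, with $N(\cdot,0)=N^0$, which has the following properties. On each road,
\begin{equation}\tag{R}
N_e(x,t)=\inf\bigl\{N_e(x',t')+\cL_e(x-x',t-t')\ :\ (x',t')\in\Gamma_e,\ t'\leq t\bigr\}.
\end{equation}
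At each junction there are nondecreasing Lipschitz functions $\Lambda,K_i,B$, vanishing at $0$, such that
\begin{gather}
G_j-G_j(0)=\sum_iP_{ij}F_i,\tag{J1}\\
F_i=w_i(\Lambda-K_i),\qquad\sum_i(\tau_iF_i+\sigma w_iK_i)+B=t,\tag{J2}\\
\begin{array}{l}K_i\text{ increases only when }F_i\geq D_i,\\ B\text{ increases only when }G_j\geq S_j\text{ for some }j,\text{ or }F_i\geq D_i\text{ for all }i.\end{array}\tag{J3}
\end{gather}
Here $\tau_i=\sum_{z,j}\pi_zP_{ij}\tau(z,i,j)$.
\end{Definition}

Condition (R) is the Lax--Hopf formula. It makes $N_e$ a viscosity solution of $\partial_tN_e=f_e(-\partial_xN_e)$, so that $\rho_e=-\partial_xN_e$ is an entropy solution of the LWR equation $\partial_t\rho_e+\partial_xf_e(\rho_e)=0$. It also gives $F_e\leq D_e$ and $G_e\leq S_e$. The function $\Lambda$ counts the rounds, $w_iK_i$ counts the lost turns, and $B$ is the time spent waiting.

\subsection{The convergence results}

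Assumptions $(H_1)$--$(H_3)$ hold throughout the paper.

\begin{Theorem}\label{thm.limit}
There is an event of full probability on which the following holds, for any initial positions and any order of the turns. If $N^\ep(\cdot,0)\to N^0$ uniformly, then every sequence $\ep\to0$ has a subsequence along which $N^\ep$ converges locally uniformly to a solution of the limit problem. Moreover, the limit problem has a solution for every admissible $N^0$.
\end{Theorem}

For a given junction, set
$$
\Theta=\sum_iw_i\tau_i,\qquad b_i=\frac{w_i(\tau_i-\sigma)}\Theta\geq0,\qquad b_0=1-\sum_ib_i\geq0 .
$$
We define probability vectors $\mu^i$ and $\theta^j$ on the set of entries by
$$
\mu^i_k=b_k+b_0{\bf 1}_{k=i},\qquad\theta^j_k=w_kP_{kj}/p_j .
$$
Thus $\theta^j_k$ is the share of entry $k$ in the traffic of exit $j$ when no turn is lost. The stability condition is
\begin{equation}\tag{S}
\max_{i,j}\ \frac12\sum_k|\mu^i_k-\theta^j_k|\ <\ b_0+\min_ib_i .
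\end{equation}
We denote by $\|\cdot\|_T$ the supremum norm over all the roads and all $t\leq T$.

\begin{Theorem}\label{thm.main}
Assume that {\rm(S)} holds at every junction. Then the limit problem has a unique solution $N$ for each admissible $N^0$, and two solutions satisfy $\|N-\tilde N\|_T\leq C\|N^0-\tilde N^0\|_\infty$. Almost surely, if $N^\ep(\cdot,0)\to N^0$ uniformly, then $N^\ep\to N$ locally uniformly. Moreover, for all $r>0$,
$$
\P\Bigl[\|N^\ep-N\|_T>C\|N^\ep(\cdot,0)-N^0\|_\infty+r\sqrt\ep\Bigr]\leq Ce^{-r^2/C}.
$$
\end{Theorem}

The order $\sqrt\ep$ is that of the fluctuations of the number of vehicles choosing a given exit. A direct computation gives the following cases.
\begin{itemize}
\item[(a)] (S) holds if $P_{ij}$ and $\tau_i$ do not depend on $i$. This covers all junctions with one entry, and all merges with equal mean crossing times.
\item[(b)] If $\tau\equiv\sigma$, then (S) holds if and only if all the $P_{ij}$ of the junction are positive.
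\item[(c)] Let $\sigma=0$ and let $\tau$ be constant. For two entries, or three entries with equal weights, (S) holds if and only if $0<\theta^j_i<2b_i$ for all $i,j$. For the three-way stop this reads $0<\theta^j_i<2/3$.
\end{itemize}

\subsection{Failure of the law of large numbers}

In the next two theorems all drivers are identical, with $V(s)=\min\{1,(s-1)_+\}$ on every road. We fix a junction with a constant crossing time $\tau>2$, and choose the unit of length so that $L_e\geq9$ for all $e$. We write $F_i^\ep=N^\ep_i(L_i,\cdot)$.

\begin{Theorem}[A forbidden turn]\label{thm.arcsine}
Assume that $P_{1j}=0$ and $p:=P_{2j}\in(0,1)$ for two entries $1,2$ and an exit $j$. Let $0<q<w_2/\Theta$. On the segments of length $3/\ep$ adjacent to the junction, place equally spaced vehicles with density $1/2$ on entry $1$, density $q$ on entry $2$ and density $1-pq$ on exit $j$. Leave the rest of the network empty. Then $F^\ep_1$ converges in law, for the uniform norm on $[0,1]$, to
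$$
t\mapsto q^-t+(q^+-q^-)\int_0^t{\bf 1}_{W_s>0}\,ds,
$$
where $W$ is a Brownian motion and
$$
q^-=\frac{w_1q}{w_2}\ <\ q^+=\frac{w_1(1-(\tau-\sigma)q)}{(\tau-\sigma)w_1+\sigma\sum_iw_i}.
$$
In particular, by L\'evy's theorem, the limit of $F_1^\ep(1)$ has the arcsine distribution on $[q^-,q^+]$.
\end{Theorem}

This example uses a zero of the matrix $P$. The next one applies to an open set of positive matrices.

\begin{Theorem}[A dominant turn]\label{thm.unstable}
Assume that $\sigma=0$, and that $\theta^j_i>2b_i$ and $P_{ij}<1$ for some entry $i$ and exit $j$. There are an admissible $N^0$ of class $C^\infty$, two numbers $y_0\neq y_1$ and $c_0>0$ such that, if $\|N^\ep(\cdot,0)-N^0\|_\infty\leq\ep$, then
$$
\liminf_{\ep\to0}\P\Bigl[\,\Bigl|\sum_kF^\ep_k(3)-y_\iota\Bigr|<\gamma\Bigr]\geq c_0\qquad\text{for all }\gamma>0\text{ and }\iota\in\{0,1\},
$$
the sum being over the entries. Hence no subsequence of $N^\ep$ converges in probability to a deterministic limit.
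\end{Theorem}

So (S) is sharp in cases (b) and (c), if one leaves aside the borderline $\theta_i^j=2b_i$ and the matrices with an entry equal to $1$. Another example is the four-way stop with a positive doubly stochastic matrix, where drivers go straight with probability $s$ and make each other move with probability at most $1/4$. There (S) holds if $s<1/2$, and Theorem \ref{thm.unstable} applies if $s>1/2$.

\section{Properties of the solution on a road}\label{sec.road}

In this section we use unscaled variables and times $t\leq T/\ep$.

\subsection{The distribution of the types}

Each road initially carries at most $C/\ep$ vehicles. There is an integer $n_T$ such that no vehicle visits $n_T$ roads before time $T/\ep$. Let $\gamma$ be a path of at most $n_T$ roads, and $P(\gamma)$ its probability given its first road. Among the first $n$ marks of that road, let $X_{z,\gamma}(n)$ count those of type $z$ whose itinerary begins with $\gamma$. We set
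$$
\cD=\max_{z,\gamma}\ \max_{n\leq C/\ep}|X_{z,\gamma}(n)-n\pi_zP(\gamma)| .
$$
By the strong law of large numbers and Hoeffding's maximal inequality,
\begin{equation}\label{disc}
\ep\cD\to0\ \text{ a.s.},\qquad\P[\cD>r/\sqrt\ep]\leq Ce^{-r^2/C}.
\end{equation}

\begin{Lemma}\label{lem.types}
Suppose that the label $k$ has been given on road $i$ by time $T/\ep$. Among the labels $1,\dots,k$, the number of those with type $z$ and next road $j$ is $k\pi_zP_{ij}+O(\cD)$.
\end{Lemma}

\begin{proof}
Sort these labels according to the path $\gamma$, ending with $i$, that the vehicle has followed. The vehicles whose itinerary begins with $\gamma$ do not overtake each other along $\gamma$. So the class $\gamma$ consists of all such vehicles whose initial label is at most some $n_\gamma$. Its size is $n_\gamma P(\gamma)+O(\cD)$, and $n_\gamma P(\gamma)\pi_zP_{ij}+O(\cD)$ of its members have type $z$ and next road $j$. It remains to sum over the finitely many $\gamma$.
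\end{proof}

We now fix a road and drop the index $e$. We write $\ell=L/\ep$, $g_k=g_{z_k}$ and
$$
d=\ep^{-1/2}+\cD .
$$
If there is only one type, we take $d=\ep^{-1/2}$ instead. In both cases, for any function $\varphi$ on $\mathcal Z$,
\begin{equation}\label{sums}
\Bigl|\sum_{k'<l\leq k}\varphi(z_l)-(k-k')\sum_z\pi_z\varphi(z)\Bigr|\leq Cd\,\|\varphi\|_\infty .
\end{equation}
The objects $F,G,D,S,\Gamma$ are built from $\mathcal N$ and $\ell$. Since $\cL$ is homogeneous, this is consistent with the scaling. The estimates below compare quantities of size $O(1/\ep)$ up to $Cd$, so we may assume that $\ep d$ is as small as we wish.

We extend $U_k$ by $0$ before vehicle $k$ enters, and by $\ell$ after it leaves. The $U_k$ are then ordered and uniformly Lipschitz. If $k$ is on the road at time $t$, then $\mathcal N(U_k(t),t)=k-1$. The gaps are bounded below and the speeds above. Successive entries, as well as successive departures, are at least $\tau^*$ apart. Therefore
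\begin{equation}\label{lip}
|\mathcal N(x,t)-\mathcal N(x',t')|\leq C(1+|x-x'|+|t-t'|).
\end{equation}

\subsection{An approximate Lax--Hopf formula}

\begin{Lemma}\label{lem.upper}
For $x,x'\in[0,\ell]$ and $t'\leq t$, we have $\mathcal N(x,t)\leq\mathcal N(x',t')+\cL(x-x',t-t')+Cd$.
\end{Lemma}

\begin{proof}
By \eqref{lip} we may assume that $x,x'\in[C_1d,\ell-C_1d]$ and $t'\geq C_1d$, where $C_1$ is a large constant. The constants below do not depend on $C_1$. Let $n=\cL(x-x',t-t')$.

\emph{Step 1.} Suppose that $n=0$, that is, $x-x'\geq\bar v(t-t')$. The labels $k$ with $\mathcal N(x',t')<k\leq\mathcal N(x,t)$ satisfy $U_k(t')\leq x'$ and $U_k(t)>x$. None of them can have maximal speed $\bar v$. By \eqref{sums} there are at most $Cd$ of them.

\emph{Step 2.} Suppose that $n>0$. By \eqref{defL},
$$
x-x'=\max_{0\leq v\leq\bar v}\bigl(v(t-t')-n\bar g(v)\bigr).
$$
Let $A=\max\{\operatorname{Lip}\bar g,\ \bar g(\bar v)/\bar v\}$. If $t-t'>nA$, the maximum is attained at $\bar v$. Then $(x-x',t-t')$ is the sum of the vector $n(A\bar v-\bar g(\bar v),A)$, at which $\cL=n$, and of a positive multiple of $(\bar v,1)$. Both vectors have a nonnegative first component, and Step 1 handles the second one. So we may assume that $\bar a:=(t-t')/n\leq A$.

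Let $v$ be a maximizer, and extend each $g_z$ by $+\infty$ outside its domain. Then $\bar a\in\partial\bar g(v)=\sum_z\pi_z\partial g_z(v)$. Choose $a(z)\in\partial g_z(v)$, nonnegative and with mean $\bar a$; if $v=0$, take them proportional to $g_z'(0^+)$. The numbers $a_l=a(z_l)$ are at most $C$.

\emph{Step 3.} Let $k=\mathcal N(x,t)$ and $k'=k-\lfloor n\rfloor$. We may assume that $k'\geq1$. Set $(y_k,t_k)=(x,t)$ and, for $k'<l\leq k$,
$$
t_{l-1}=t_l-a_l,\qquad y_{l-1}=y_l+g_l(v)-va_l-\frac{a_l^2}{2d}.
$$
By \eqref{sums}, and since $n\leq Cd^2$, all the points $(y_l,t_l)$ are within $Cd$ of the segment from $(x,t)$ to $(x',t')$. The last one is within $Cd$ of $(x',t')$. Define
$$
m_l=\max_{s\geq0}\Bigl(U_l(s)-v(s-t_l)-\frac{(s-t_l)^2}{2d}\Bigr).
$$
A maximizer $s$ satisfies $|s-t_l|\leq Cd$, and both $U_l(s)$ and $U_l(t_l)$ equal $m_l+O(d)$.

We prove by downward induction that $m_l\geq y_l$. This is clear for $l=k$. Assume it for some $l>k'$. If $m_l>\ell-C_1d/2$, then for $C_1$ large
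$$
m_{l-1}\geq U_l(t_{l-1})\geq m_l-Cd\geq y_{l-1}.
$$
Otherwise, at a maximizer $s$ we have $s>0$ and $0<U_l(s)<\ell-\max_z\Delta'_z$. So \eqref{FTL} holds near $s$ for the extended trajectories, and $U_l'(s)=v+(s-t_l)/d$. Hence
$$
U_{l-1}(s)-U_l(s)\geq g_l(U_l'(s))\geq g_l(v)+a_l(s-t_l)/d .
$$
Using this $s$ in the definition of $m_{l-1}$ gives $m_{l-1}\geq m_l+g_l(v)-va_l-a_l^2/(2d)\geq y_{l-1}$.

For $l=k'$ we obtain $U_{k'}(t')\geq x'-Cd$. By \eqref{lip}, $\mathcal N(x',t')\geq k'-Cd$.
\end{proof}

For the opposite inequality we trace back the cause of a delay. The next lemma describes one step.

\begin{Lemma}\label{lem.step}
Let $\chi\in C^1(\R)$ with $0\leq\chi'\leq\bar v$, and let $u\in\R$. Let $s$ be the earliest minimizer of $U_l(s)+\chi(u-s)$ among the times $s\leq t$ at which $l$ is on the road. Then one of the following holds:
\begin{itemize}
\item[(i)] $s$ is the first time at which $l$ is on the road, or $U_l(s)=\ell$; in particular $(U_l(s),s)\in\Gamma$;
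\item[(ii)] $l-1$ is on the road at time $s$, and $U_{l-1}(s)\leq U_l(s)+g_l(\chi'(u-s))$.
\end{itemize}
\end{Lemma}

\begin{proof}
If (i) fails, there are times $r<s$, arbitrarily close to $s$, with $U_l'(r)<\chi'(u-r)\leq\bar v$. At such a time $l$ is neither at the stop line nor at its maximal speed. So it has a leader, at a distance at most $g_l(\chi'(u-r))$. We let $r\to s$.
\end{proof}

\begin{Lemma}\label{lem.lower}
For each $(x,t)$ there is $(x',t')\in\Gamma$, with $t'\leq t$, such that
$$
\mathcal N(x,t)\geq\mathcal N(x',t')+\cL(x-x',t-t')-Cd .
$$
\end{Lemma}

\begin{proof}
Let $k=\mathcal N(x,t)+1$. If $k$ is not on the road at time $t$, we take $(x',t')=(0,t)$. Otherwise $U_k(t)\leq x$. Let $\chi(r)=\max_{0\leq v\leq\bar v}(vr-dv^2/2)$. Then $\chi(0)=0$, and $\chi'$ is $1/d$-Lipschitz with values in $[0,\bar v]$.

Starting from $l=k$ and $t_k=t$, apply Lemma \ref{lem.step} with $u=t_l$. Let $m_l$ be the minimum and $s$ the earliest minimizer. In case (i) we stop. Otherwise we choose a subgradient $a_l\in[0,C]$ of $g_l$ at $v_l=\chi'(t_l-s)$, and set $t_{l-1}=t_l-a_l$. For every $v\in[0,\bar v]$,
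$$
m_{l-1}\leq U_{l-1}(s)+\chi(t_l-s-a_l)\leq m_l+g_l(v_l)-a_lv_l+\frac Cd\leq m_l+g_l(v)-a_lv+\frac Cd .
$$
The procedure stops at some $l\geq1$, at a point $(x',t')\in\Gamma$ with $\mathcal N(x',t')=l-1$. There $m_l\geq x'+v(t_l-t')-Cd$. We sum the inequalities, and use $m_k\leq x$ and \eqref{sums}. This gives
$$
v(t-t')-(x-x')\leq(k-l)\bar g(v)+Cd\qquad\text{for all }v\in[0,\bar v].
$$
By \eqref{defL}, $\cL(x-x',t-t')\leq k-l+Cd$.
\end{proof}

\subsection{Lost turns and blocked vehicles}

The following lemma links single microscopic events to the macroscopic state of the road. This is where the inequality $\bar v\tau^*>h$ is used.

\begin{Lemma}\label{lem.compl}
{\rm(a)} Suppose that at time $t$ the stop line is empty, and that no vehicle has left during $(t-\tau^*,t]$. Then $F(t)\geq D(t)-Cd$. If there is only one type, then $F(t)\geq D(t)$.

{\rm(b)} If a vehicle is blocked by the road at time $t$, then $G(t)\geq S(t)-Cd$.
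\end{Lemma}

\begin{proof}
Let $k$ be on the road at time $t$. We apply Lemma \ref{lem.step} repeatedly, with $\chi(r)=\bar vr$ and $u=t$. We obtain $l\leq k$ and, for $l\leq n\leq k$, points $(x_n,s_n)$ of the trajectory of $n$ on the road such that $s_n\leq t$ and
\begin{equation}\label{chain}
x_n+\bar v(t-s_n)\leq U_k(t)+(k-n)h .
\end{equation}
Case (i) holds at $(x_l,s_l)$.

(a) Take $k=F(t)+1$. If $k$ is not on the road, then $F(t)=G(t)\geq D(t)$. Otherwise $U_k(t)<\ell$. If $l<k$, then vehicle $l$ left no later than $t-(k-l)\tau^*$. Hence $x_l=\ell$ is impossible: it would force $l<k$ and, by \eqref{chain}, $\bar v\tau^*<h$. So $x_l=0$ or $s_l=0$.

Let $t^*=s_l+(\ell-x_l)/\bar v$. Then $D(t^*)=l-1$, and \eqref{chain} gives
\begin{equation}\label{tstar}
t-t^*<(k-l)h/\bar v .
\end{equation}
If $t^*\geq t$, then $D(t)\leq l-1\leq F(t)$, because $D$ is nondecreasing. This is always the case if there is only one type: then $l$ cannot leave before $t^*$, so that \eqref{tstar} forces $l=k$. If $t^*<t$, then Lemma \ref{lem.upper} gives $F(t^*)\leq l-1+Cd$. Therefore
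$$
k-l\leq F(t)-F(t^*)+Cd\leq\frac h{\bar v\tau^*}(k-l)+Cd .
$$
Thus $k-l\leq Cd$ and $t-t^*\leq Cd$. It follows that $D(t)\leq l-1+Cd\leq F(t)+Cd$.

(b) Let $k$ be the last vehicle on the road. Then $U_k(t)<h$ and $G(t)\geq k-1$. If $l$ was not initially on the road, then it entered no later than $t-(k-l+1)\tau^*$, and \eqref{chain} shows that $s_l$ is not its time of entry. So $s_l=0$ or $x_l=\ell$.

Let $n=\lceil C_1d\rceil$, with $C_1$ large. If $k-l<n$, then $x_l+\bar v(t-s_l)\leq nh<\ell$. So $s_l=0$ and $t\leq nh/\bar v$, and the claim follows from $S(t)\leq G(0)+\cL(0,t)$.

If $k-l\geq n$, set $x=(n+1)h$. By \eqref{chain} and Lemma \ref{lem.upper},
$$
\mathcal N(x,t)\leq\mathcal N(x_{k-n},s_{k-n})+Cd\leq G(t)-n+Cd .
$$
On the other hand, take $\rho=1/(\bar v\tau^*)$ in \eqref{defL}. Since $f(\rho)=1/\tau^*$, we have for all $t'\leq t$
$$
G(t')+\cL(x,t-t')\geq G(t')+\frac{t-t'}{\tau^*}-\frac x{\bar v\tau^*}\geq G(t)-\frac h{\bar v\tau^*}\,n-C .
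$$
So, for $C_1$ large, the point $(x',t')$ given by Lemma \ref{lem.lower} has $x'\neq0$. It can therefore be used in the definition of $S$, and $S(t)\leq\mathcal N(x,t)+Cd+Cx\leq G(t)+Cd$.
\end{proof}

\section{Homogenization on the network}\label{sec.homog}

\subsection{Approximate solutions}

A \emph{$\delta$-solution} on $[0,T]$ is a family $(N_e)$ of bounded functions, nondecreasing in $t$, with functions $\Lambda,K_i,B$ as in Definition \ref{def.sol}, such that the equalities (R), (J1), (J2) hold up to an error $\delta$, and (J3) holds with $D_i-\delta$ and $S_j-\delta$ in place of $D_i$ and $S_j$. Note that then $F_e\leq D_e+\delta$ and $G_e\leq S_e+\delta$.

\begin{Lemma}\label{lem.approx}
$N^\ep$ is a $\delta$-solution on $[0,T]$ with $\delta=C(\sqrt\ep+\ep\cD)$, and the functions $\Lambda,K_i,B$ are $C$-Lipschitz. If there is only one type, and the crossing time of a junction is constant, then {\rm(R)}, and {\rm(J2)}, {\rm(J3)} at this junction, hold with $\delta=C\sqrt\ep$.
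\end{Lemma}

\begin{proof}
We use unscaled variables. Lemmas \ref{lem.upper} and \ref{lem.lower} give (R). Lemma \ref{lem.types} gives (J1), since a junction holds at most one vehicle.

Let $B(t)$ be the time in $[0,t]$ during which a vehicle is blocked or a turn is postponed. Let $\Lambda(t)$ and $w_iK_i(t)$ be the numbers of completed rounds and of lost turns of $i$, extended by $0$ to negative times and averaged over $[t-1,t]$. These functions are $C$-Lipschitz. Each turn is used or lost, so $F_i+w_iK_i=w_i\Lambda+O(1)$. The interval $[0,t]$ consists of crossings, lost turns and the time counted by $B$. By Lemma \ref{lem.types}, the crossings take a time $\sum_i\tau_iF_i+O(1+\cD)$; the error is $O(1)$ if the crossing time is constant. This proves (J2). Finally, (J3) follows from Lemma \ref{lem.compl} and \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
We work on the event where $\ep\cD\to0$ for every integer $T$. By \eqref{lip} and Lemma \ref{lem.approx}, $N^\ep$ and the functions $\Lambda,K_i,B$ converge locally uniformly, along a subsequence, to Lipschitz limits. The demands and supplies converge as well, and (R), (J1), (J2) pass to the limit. If the limit satisfies $F_i<D_i$ on a compact interval, then the approximating $K_i$ are constant there for small $\ep$, and so is their limit. The same argument applies to $B$. This gives (J3).

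It remains to approximate a given admissible $N^0$. On each road, choose $y_k$ with $N^0(y_k)=\ep k$. Set $U_1(0)=y_1/\ep$ and $U_k(0)=\min\{y_k/\ep,\ U_{k-1}(0)-\Delta_{z_k}\}$, and discard the negative positions. For $l\leq k$ we have $y_l-y_k\geq\ep(k-l)\bar g(0)$. Hence $U_k(0)=y_k/\ep+O(\cD)$, and $N^\ep(\cdot,0)\to N^0$.
\end{proof}

\subsection{A stability estimate}

\begin{Lemma}\label{lem.stab}
Assume {\rm(S)} at every junction. If $N$ and $\tilde N$ are $\delta$-solutions on $[0,T]$ whose initial data differ by at most $\delta$, then $\|N-\tilde N\|_T\leq C\delta$.
\end{Lemma}

\begin{proof}
\emph{Step 1: one junction.} Eliminating $\Lambda$ from (J2) gives
\begin{equation}\label{defx}
\frac{F_i}{w_i}=x_i+O(\delta),\qquad\text{where}\quad x_i:=\frac{t-B}\Theta+\sum_kb_kK_k-K_i .
\end{equation}
Let $y=x-\tilde x$. This function is Lipschitz and $y(0)=0$. Fix $t_1\leq T$. Let $\eta$ be the sum of $\delta$ and of the supremum on $[0,t_1]$ of all the $|D_i-\tilde D_i|$ and $|S_j-\tilde S_j|$. By (J1) and (J3), for a.e.\ $t\leq t_1$,
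\begin{equation}\label{signs}
K_i'>0\Rightarrow y_i\geq-C\eta,\qquad\tilde K_i'>0\Rightarrow y_i\leq C\eta,\qquad\tilde B'>0\Rightarrow\min_j\theta^j\cdot y\leq C\eta .
\end{equation}
For the last implication, note that $\tilde G_j\geq\tilde S_j-\delta$ gives $G_j-\tilde G_j\leq C\eta$, and that in the other case of (J3) all the $y_i$ are at most $C\eta$.

Let $\kappa_0$ be the left-hand side of (S). For any vector $y$ we have $|(\mu^i-\theta^j)\cdot y|\leq\kappa_0(\max y-\min y)$. Choose $\kappa$ with $\kappa_0<\kappa<b_0+\min_ib_i$, and consider the norm
$$
\Phi(y)=\max\Bigl\{\max_{i,k}(y_i-y_k),\ \kappa^{-1}\max_i|\mu^i\cdot y|\Bigr\}.
$$
It is the maximum of finitely many linear forms. For a.e.\ $t$, the derivative of $\Phi(y(t))$ is that of any form attaining the maximum. We show that this derivative is nonpositive when $R:=\Phi(y(t))>C_1\eta$, for $C_1$ large.

Suppose first that $y_i-y_k=R$. Then $y_i=\max y$, and
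$$
-\kappa R\leq\mu^k\cdot y\leq y_i-(b_0+b_k)R .
$$
So $y_i\geq(b_0+b_k-\kappa)R$. In the same way, $y_k\leq-(b_0+b_i-\kappa)R$. By \eqref{signs}, $\tilde K_i'=K_k'=0$. Therefore $(y_i-y_k)'=-K_i'-\tilde K_k'\leq0$.

Suppose next that $\mu^i\cdot y=\kappa R$. By \eqref{defx},
$$
\mu^i\cdot y=-(B-\tilde B)/\Theta-b_0(K_i-\tilde K_i).
$$
For every $j$ we have $\theta^j\cdot y\geq(\kappa-\kappa_0)R$, so $\tilde B'=0$. If $b_0>0$, the maximality of $\mu^i\cdot y$ gives $y_i=\max y\geq\kappa R$, so $\tilde K_i'=0$. Thus $(\mu^i\cdot y)'\leq0$. The case $\mu^i\cdot y=-\kappa R$ follows by exchanging $N$ and $\tilde N$.

We conclude that $\Phi(y)\leq C_1\eta$. Hence $|F_i-\tilde F_i|+|G_j-\tilde G_j|\leq C\eta$ on $[0,t_1]$.

\emph{Step 2: the network.} Let $t_0=\min_eL_e/\operatorname{Lip}f_e$. For $r\leq t_0$ we have $\cL_e(-L_e,r)=L_e\bar\rho_e$. As $F_e$ is nondecreasing, the infimum defining $S_e(t)$ can be restricted to $t'\leq(t-t_0)_+$. Likewise, $D_e(t)$ involves only times up to $(t-t_0)_+$. Let $E(t)$ be the supremum on $[0,t]$ of all the $|F_e-\tilde F_e|$ and $|G_e-\tilde G_e|$. Then $E(0)\leq\delta$, and Step 1 gives
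$$
E(t)\leq C\bigl(\delta+E((t-t_0)_+)\bigr).
$$
So $E(T)\leq C\delta$, and (R) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Existence is part of Theorem \ref{thm.limit}. Lemma \ref{lem.stab} gives uniqueness and Lipschitz dependence. Together with Lemma \ref{lem.approx}, it also gives the pathwise bound
$$
\|N^\ep-N\|_T\leq C\bigl(\|N^\ep(\cdot,0)-N^0\|_\infty+\sqrt\ep+\ep\cD\bigr).
$$
We conclude with \eqref{disc}.
\end{proof}

\section{Random limits}\label{sec.random}

In this section $\bar v=1$, $h=2$ and $f(\rho)=\min\{\rho,1-\rho\}$. For $y\geq0$ we have $\cL(-y,t)=\max\{(t+y)/2,\,y\}$. For $t\leq3$, the demand and the supply depend only on the initial density $\rho^0$:
\begin{equation}\label{DS}
D(t)=\int_0^t\rho^0(L-s)\,ds,\qquad S(t)-G(0)=\begin{cases}\int_0^t(1-\rho^0(s))\,ds&\text{if }\rho^0\geq1/2\text{ on }[0,3],\\ t/2&\text{if }\rho^0=0\text{ on }[0,3].\end{cases}
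\end{equation}
We denote by $\xi_i(k)$ the number of the first $k$ marks of entry $i$ whose next road is the distinguished exit $j$. The vehicles which leave $i$ before time $3/\ep$ were on $i$ initially. So, in unscaled variables,
\begin{equation}\label{Gxi}
G_j-G_j(0)=\sum_i\xi_i(F_i)+O(1).
\end{equation}

\subsection{The arcsine law}

\begin{proof}[Proof of Theorem \ref{thm.arcsine}]
The inequality $q^-<q^+$ follows from $q\Theta<w_2$. In the first two steps we use unscaled variables and $t\leq1/\ep$.

\emph{Step 1: a sharp estimate on the exit.} We claim that
\begin{equation}\label{sharp}
G_j(t)-G_j(0)\leq pqt+C,\qquad G_j(t)-G_j(0)\geq pqt-C\ \text{ when a vehicle is blocked by }j .
\end{equation}
Shift the labels on $j$ so that the initial block is $-n,\dots,0$. Since $pq<1/2$, we have $n\geq3/(2\ep)$ for small $\ep$. The spacing of the block is $1+v$, where $v\in(0,1)$ and $v/(1+v)=pq$. Let $u=1-v$ and
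$$
E_k(t)=U_0(0)+vt-k(1+v)-U_k(t).
$$
Then $E_k(0)=0$ for $k\leq0$, and $E_{-n}(t)=-ut$. The other vehicles satisfy the cooperative system
$$
E_k'=-\min\{u,\ E_k-E_{k-1}\}.
$$
The function $0$ is a solution and $-2^{-(k+n)}e^t$ is a subsolution. As $2^{3/2}>e$, we get $-1\leq E_0\leq0$.

Let $s_k$ be the time of entry of vehicle $k\geq1$. Its gap at that time is at least $2$, so $E_k(s_k)\geq E_{k-1}(s_k)$. By induction, $E_k\geq-1$ after time $s_k$. At time $s_k$ this says that $k\leq pqs_k+C$, which is the first inequality in \eqref{sharp}.

For the second one, let $c_k=s_k+E_k(s_k)/u$. As long as vehicle $k$ drives at speed $1$, we have $E_k(t)=u(c_k-t)$. For $k\geq2$,
$$
c_k-c_{k-1}\geq\gamma:=(\tau-1-v)/u>1 .
$$
Choose $\lambda>0$ with $1-e^{-\lambda\gamma}\geq\lambda$, and set
$$
\psi(s)=u\int_s^\infty\min\{1,e^{-\lambda r-1}\}\,dr .
$$
Then $\psi(s)\geq-us$, with equality for $s\leq-1/\lambda$. Also $|\psi'(s+r)|\geq e^{-\lambda r}|\psi'(s)|$ for $r\geq0$, so that $|\psi'(s)|\leq\min\{u,\psi(s)-\psi(s+\gamma)\}$. Hence the functions $\psi(t-c_k)$, $k\geq1$, completed by $0$ for $k=0$, form a supersolution. It follows that $E_k(t)\leq\psi(t-c_k)$ for $t\geq s_k$.

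Suppose that a vehicle is blocked by $j$ at time $t$, and let $k$ be the last vehicle on $j$. Then $U_k(t)<2$. If $k\geq1$, then $t-s_k\geq\tau>2$, and so $E_k(t)>u(c_k-t)$. This forces $t-c_k>-1/\lambda$, whence $E_k(t)\leq u/\lambda$. The last bound also holds if $k=0$. It gives $k\geq pqt-C$, and \eqref{sharp} is proved.

\emph{Step 2: the role of a random walk.} Let $R(t)=pqt-\xi_2(\lfloor qt\rfloor)$. The function $\xi_2$ is nondecreasing and $1$-Lipschitz, and only entry $2$ contributes to \eqref{Gxi}. We always have $F_2(t)\leq qt+C$. By Lemma \ref{lem.compl}(a), $F_2(t)\geq qt-C$ when entry $2$ loses a turn. With \eqref{sharp}, we obtain
\begin{equation}\label{walk}
R(t)\leq C\ \text{ when a vehicle is blocked by }j,\qquad R(t)\geq-C\ \text{ when entry $2$ loses a turn.}
\end{equation}

\emph{Step 3: the limit.} By Donsker's theorem, $\sqrt\ep R(\cdot/\ep)$ converges in law to $\sqrt{qp(1-p)}\,W$. By tightness and Skorokhod's representation theorem, we may assume along a subsequence that this process, $N^\ep$ and the functions $\Lambda,K_i,B$ of Lemma \ref{lem.approx} converge uniformly on $[0,1]$, and that $\delta\to0$, almost surely. As in the proof of Theorem \ref{thm.limit}, the limit is a solution. We identify it.

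By \eqref{DS}, $D_1=t/2$, $D_2=qt$ and $S_j-G_j(0)=pqt$. The other entries have $F_i=0$. Since $\sum_iF_i\leq t/\tau<t/2$ for $t>0$, we have $F_1<D_1$, and $G_{j'}<S_{j'}$ for every other exit $j'$. In particular $K_1=0$. On compact subsets of $(0,1]$, Lemma \ref{lem.compl} then excludes, for small $\ep$, postponed turns and blocking by an exit other than $j$. So \eqref{walk} yields
$$
B'=0\ \text{ a.e.\ on }\{W>0\},\qquad K_2'=0\ \text{ a.e.\ on }\{W<0\}.
$$
On the set where $F_2<qt$ we have $G_j<S_j$, hence $K_2'=B'=0$ a.e. There (J2) gives $F_2'\geq w_2/\Theta>q$. As $F_2\leq qt$ and $F_2(0)=0$, it follows that $F_2=qt$.

On $\{W<0\}$ we thus have $\Lambda'=q/w_2$, so $F_1'=q^-$. On $\{W>0\}$, (J2) reads
$$
(\tau-\sigma)(w_1\Lambda'+q)+\sigma\Lambda'\sum_iw_i=1,
$$
so $F_1'=q^+$. The zero set of $W$ is negligible. This determines the law of the limit, independently of the subsequence.
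\end{proof}

\subsection{Amplification of the fluctuations}

We let the supply of an exit drop infinitely many times, with amplitudes growing geometrically from zero. There are two stable responses: the junction is blocked during the even drops, or during the odd ones. A fluctuation of size $\sqrt\ep$ selects one of them.

\begin{proof}[Proof of Theorem \ref{thm.unstable}]
We use scaled variables. Number the entries $1,\dots,n$, the distinguished one being $n$, and write $\theta=\theta^j$. Here $b_i=w_i/\sum_kw_k$ and $b_0=0$. Set
$$
m=\frac{\theta_n}{b_n}-1>1,\qquad\nu=\frac{1-b_n}{b_n}.
$$
Choose $r\in(\sqrt m,m)$ and let $c=r^2/(r^2+m)$. Then
\begin{equation}\label{rc}
r^2-mc=cr^2,\qquad r<(1+m)c,
\end{equation}
the inequality being equivalent to $(r-1)(r-m)<0$.

\emph{Step 1: the initial datum.} Let $a\geq0$ and let $\alpha$ be nondecreasing. We call an interval a \emph{cycle of amplitude $A$} for $(a,\alpha)$ if it splits into two consecutive parts as follows. On the first part, $\alpha$ is constant and $\max a=A$. On the second part, $a=0$ and $\alpha$ increases by at least $2A$.

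Let $\kappa>0$ be small, and $A_k=\kappa r^k$ for integers $k\leq0$. We take $a=0$ on $[0,2]$, $\alpha=0$ on $[0,1]$, and let $\alpha$ increase to $\kappa$ on $[1,2]$. The interval $[2+\frac1{2-k},2+\frac1{1-k}]$, called cycle $k$, is a cycle of amplitude $A_k$ on which $\alpha$ increases by $2A_k$. We use rescaled copies of fixed smooth profiles, flat at their endpoints. The amplitudes decay exponentially as $k\to-\infty$, and the lengths only polynomially. So $a$ and $\alpha$ are $C^\infty$ on $[0,3]$, with first derivatives $O(\kappa)$.

By \eqref{DS}, for $\kappa$ small there is a smooth admissible $N^0$ such that, on $[0,3]$,
$$
D_i=w_i\Bigl(\frac t\Theta-\alpha\Bigr)\ \ (i<n),\qquad D_n=w_n\Bigl(\frac t\Theta+\nu\alpha\Bigr),\qquad S_j=G_j(0)+\sum_iP_{ij}D_i-p_ja,
$$
and $S_{j'}=G_{j'}(0)+t/2$ for the other exits. Indeed $D_i'$ and $S_j'$ take values in $(0,1/2)$. The demands and supplies of $N^\ep$ differ from these by at most $\ep$. From now on $F_i,G_j,K_i,B$ are those of $N^\ep$.

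\emph{Step 2: a favorable event.} Let $\delta=\sqrt\ep$, and let $M$ be a large constant. The constants $C$ below do not depend on $M$. Fix a parity, and choose $k_0=k_0(\ep)$ of this parity with $M\delta\leq A_{k_0}<r^2M\delta$. Let $\eta=cA_{k_0}$. Let $\phi$ be the tent function of height $1$ with support $[0,w_n/(2\Theta)]$. Consider the event that, for all $i$ and all $k\leq3/\ep$,
$$
\bigl|\ep(\xi_i(k)-P_{ij}k)-{\bf 1}_{i=n}\,p_j\eta\,\phi(\ep k)\bigr|\leq\delta .
$$
We have $0<P_{nj}<1$, and $\eta/\delta$ stays bounded. By Donsker's theorem and the full support of Wiener measure, the probability of this event has a positive lower limit as $\ep\to0$. We work on this event.

\emph{Step 3: reduction to two unknowns.} With $x_i$ as in \eqref{defx}, set
$$
Q_i=D_i/w_i-x_i,\qquad\beta=B/\Theta,\qquad\tilde a=a+\eta\phi(F_n).
$$
Note that $\sum_ib_iQ_i=\beta$. By the last statement of Lemma \ref{lem.approx}, $Q_i\geq-C\delta$, and $K_i$ increases only when $Q_i\leq C\delta$. By \eqref{Gxi},
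$$
S_j-G_j=p_j(\theta\cdot Q-\tilde a)+O(\delta).
$$
So $\theta\cdot Q\geq\tilde a-C\delta$, and $\beta$ increases only when $\theta\cdot Q\leq\tilde a+C\delta$. The remaining cases of (J3) are included in this statement, because they imply $Q_i\leq C\delta$ for all $i$. Indeed, for another exit $j'$ we have $G_{j'}-G_{j'}(0)\leq t/\tau+C\ep$, so $G_{j'}\geq S_{j'}-C\delta$ forces $t\leq C\delta$.

For $i,k<n$, the difference $Q_i-Q_k=K_i-K_k$ increases only when it is at most $C\delta$. Hence it is $O(\delta)$. Let
$$
Y=\beta-\frac1{1-b_n}\sum_{i<n}b_iQ_i=\alpha+b_n\Bigl(K_n-\frac1{1-b_n}\sum_{i<n}b_iK_i\Bigr).
$$
Then $Q_i=\beta-Y+O(\delta)$ for $i<n$, $Q_n=\beta+\nu Y$, and $\theta\cdot Q=\beta+mY+O(\delta)$. So the Lipschitz functions $\beta$ and $Y$ vanish at $0$, $\beta$ is nondecreasing, and for some constant $C_0$:
\begin{itemize}
\item[(A)] $Y\leq\beta+C_0\delta$. The function $Y-\alpha$ decreases only when $Y\geq\beta-C_0\delta$, and increases only when $Y\leq C_0\delta$.
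\item[(B)] $\beta+mY\geq\tilde a-C_0\delta$, and $\beta$ increases only when $\beta+mY\leq\tilde a+C_0\delta$.
\end{itemize}
In particular $Y\geq-C_0\delta$.

\emph{Step 4: the effect of one cycle.} Let $C_1=(m+2)C_0$. Consider a cycle of amplitude $A$ for $(\tilde a,\alpha)$, with $A/\delta$ large enough. Suppose that at its beginning $\beta=\beta^-\leq A$ and $Y\geq\beta-C_1\delta$. We claim that at its end
\begin{equation}\label{cycle}
\beta=\max\{\beta^-,\ A-m\beta^-\}+O(\delta),\qquad Y\geq\beta-C_1\delta .
\end{equation}
On the first part, (A) shows that $Y=\beta^-+O(\delta)$. By (B), the value $\beta^+$ of $\beta$ at the end of this part is $\max\{\beta^-,A-m\beta^-\}+O(\delta)$. On the second part, $\beta$ increases only when $\beta\leq(m+1)C_0\delta$, so it increases by at most this amount. As long as $Y<\beta^+-C_0\delta$, the function $Y$ grows at least as fast as $\alpha$. Since $2A\geq\beta^+$, it reaches this level, and then cannot fall below it. This proves \eqref{cycle}.

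\emph{Step 5: conclusion.} On $[0,1]$, (A) and (B) give $Y=O(\delta)$ and $\beta\leq\eta+C\delta$. So $F_n(1)\to w_n/\Theta$ as $\ep\to0$. For small $\ep$ we deduce that $\tilde a=a$ for $t\geq1$, and that $[0,2]$ is a cycle of amplitude $\eta(1+O(\ep))$ for $(\tilde a,\alpha)$. By \eqref{cycle}, $\beta(2)=\eta+O(\delta)$, and by (A), $Y\geq\beta(2)-C_1\delta$ for all $t\geq2$. From time $2$ to the end of cycle $k_0$ we therefore have, for $M$ large,
$$
\beta+mY\geq(1+m)cA_{k_0}-C\delta>A_{k_0}+C_0\delta\geq\tilde a+C_0\delta .
$$
So $\beta$ is constant during this period.

Let $\beta_k$ be the value of $\beta$ at the end of cycle $k$. For $k\geq k_0$ with the parity of $k_0$, let $E_k=|\beta_k-cA_k|$. We have just seen that $E_{k_0}\leq C\delta$. As long as $E_k/A_k$ is small, \eqref{rc} and \eqref{cycle} give
$$
\beta_{k+1}=\beta_k+O(\delta),\qquad\beta_{k+2}=A_{k+2}-m\beta_k+O(\delta),\qquad E_{k+2}\leq mE_k+C\delta .
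$$
Since $1<m<r^2$, we obtain by induction, for $M$ fixed and large enough,
$$
\frac{E_k}{A_k}\leq\frac CM\Bigl(\frac m{r^2}\Bigr)^{(k-k_0)/2}.
$$
As $\ep\to0$ we have $k_0\to-\infty$. So, uniformly on the event of Step 2, $\beta(3)$ tends to $c\kappa$ if $k_0$ is even, and to $c\kappa/r$ if $k_0$ is odd. By (J2), $\sum_iF_i(3)=(3-\Theta\beta(3))/\tau+O(\delta)$. The theorem follows, with $y_\iota=(3-\Theta c\kappa r^{-\iota})/\tau$.
\end{proof}

\appendix
\section{Appendix: the junction condition in terms of traces}

Let $N$ be a solution of the limit problem, and assume that the densities have strong $L^1_{loc}$ traces $\rho_i(t)$, $\rho_j(t)$ at a junction. (See \cite{P} for the existence of such traces; they are used nowhere else in this paper.) The demands and supplies are
$$
\mathsf d_i=\max_{[0,\rho_i]}f_i,\qquad\mathsf s_j=\max_{[\rho_j,\bar\rho_j]}f_j .
$$

\begin{Lemma}
For a.e.\ $t$, the fluxes $q_i=f_i(\rho_i)$ satisfy $f_j(\rho_j)=\sum_iP_{ij}q_i$ and \eqref{RS}, with $\lambda=\Lambda'(t)$. One of the inequalities in \eqref{RS} is an equality unless $q_i=\mathsf d_i$ for all $i$. If all the $P_{ij}$ are positive, these conditions determine $(q_i)$ from $(\mathsf d_i)$ and $(\mathsf s_j)$.
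\end{Lemma}

\begin{proof}
Since $\partial_tN_e=f_e(\rho_e)$ a.e., we have $F_i'=q_i\leq\mathsf d_i$ and $G_j'=f_j(\rho_j)\leq\mathsf s_j$.

By (R), $N_i(L_i-y,t)\leq D_i(t+y/\bar v_i)$. On $\{F_i=D_i\}$ this is an equality for $y=0$. Hence $\bar v_i\rho_i\leq D_i'=F_i'=f_i(\rho_i)$ a.e.\ on this set. As $f_i(\rho)\leq\bar v_i\rho$ for all $\rho$, this gives $q_i=\mathsf d_i$ there.

Now let $t>0$ with $G_j(t)=S_j(t)$, and let $(x',t')$ be optimal for $S_j(t)$. We have $x'>0$, because $G_j(t)-G_j(0)\leq t/\tau_j^*<\cL_j(0,t)$. Let $\rho^*$ be the largest maximizer of $f_j$. For $0<y<x'$, every maximizer in the definition of $\cL_j(y-x',t-t')$ is at least $\rho^*$. Therefore
$$
N_j(y,t)-N_j(0,t)\leq\cL_j(y-x',t-t')-\cL_j(-x',t-t')\leq-\rho^*y .
$$
So $\rho_j\geq\rho^*$, and $f_j(\rho_j)=\mathsf s_j$, a.e.\ on $\{G_j=S_j\}$.

The first two claims now follow by differentiating (J1) and (J2) and using (J3). If all the $P_{ij}$ are positive, the left-hand sides of the inequalities in \eqref{RS} are strictly increasing in $\lambda$ as long as some $q_i$ is less than $\mathsf d_i$. This gives the last claim.
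\end{proof}

\end{document}
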